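\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\BB}{\mathbf B}
\newcommand{\bA}{\mathbf A}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
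\newcommand{\bM}{\mathbb M}
\newcommand{\bI}{\mathbb I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Magnetohydrodynamics with the Spitzer--Braginskii laws]
{Global weak solutions to compressible magnetohydrodynamics with the
Spitzer--Braginskii transport laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional equations of compressible, heat conducting
magnetohydrodynamics for a monatomic gas with radiation. The transport
coefficients are allowed to behave at high temperature as in a fully ionized
plasma: the shear viscosity and the heat conductivity grow like $\vt^{5/2}$, the
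resistivity decays like $\vt^{-3/2}$, and the bulk viscosity is zero. These laws
lie outside the existence theory of Ducomet and Feireisl, which needs a
resistivity bounded away from zero and a more slowly growing viscosity.

We prove that weak solutions, satisfying the entropy inequality and conserving
the total energy, exist globally in time for initial data of any size. The main
new estimate bounds the oscillations of the density, at almost every point, in
terms of the entropy production. It requires neither a bulk viscosity nor
differentiability of the coefficients.
\end{abstract}

\maketitle

\noindent\textbf{AMS subject classification:} 35Q35, 35D30, 76W05, 76N10.

\section{\bf Introduction}

This paper deals with the system
\begin{align}
&\partial_t\vr+\dive(\vr\uu)=0,\label{e1}\\
&\partial_t(\vr\uu)+\dive(\vr\uu\otimes\uu)+\nabla p
  =\dive\bS+\curl\BB\times\BB+\vr\nabla\Psi,\label{e2}\\
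&\partial_t\BB+\curl(\BB\times\uu)+\curl(\lambda(\vt)\curl\BB)=0,
  \qquad\dive\BB=0,\label{e3}\\
&\partial_t(\vr e)+\dive(\vr e\uu)-\dive(\kappa(\vt)\nabla\vt)
  =\bS:\nabla\uu+\lambda(\vt)|\curl\BB|^2-p\dive\uu\label{e4}
\end{align}
in $Q:=(0,T)\times\Omega$, where $\Omega\subset\R^3$ is a bounded domain. The
wall, with outer normal $\nn$, is rigid, thermally insulating and perfectly
conducting:
\begin{equation}\label{bc}
\uu=0,\qquad\nabla\vt\cdot\nn=0,\qquad\BB\cdot\nn=0,\qquad
\curl\BB\times\nn=0\qquad\text{on }(0,T)\times\partial\Omega.
\end{equation}
The unknowns are the density $\vr$, the velocity $\uu$, the absolute temperature
$\vt$ and the magnetic field $\BB$. The pressure $p$ and the internal energy $e$
are functions of $(\vr,\vt)$. The gravitational potential is
$\Psi=G\io\vr(t,y)|x-y|^{-1}\dd y$, with $G\ge0$, and the viscous stress is
\[
\bS=\mu(\vt)\bD\uu+\eta(\vt)\dive\uu\,\bI,\qquad
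\bD\uu:=\nabla\uu+\nabla\uu^\top-\tfrac23\dive\uu\,\bI .
\]
For a fully ionized plasma, the transport coefficients were computed by
\textsc{Spitzer} and \textsc{H\"arm} \cite{SH} and by \textsc{Braginskii}
\cite{Br}. In the isotropic regime, and up to the Coulomb logarithm, they satisfy
\begin{equation}\label{SB}
\mu\sim\vt^{5/2},\qquad\eta=0,\qquad\kappa\sim\vt^{5/2},\qquad
\lambda\sim\vt^{-3/2}\qquad\text{for large }\vt .
\end{equation}

The large-data theory of \eqref{e1}--\eqref{bc} goes back to \textsc{Ducomet}
and \textsc{Feireisl} \cite{DF}, see also the survey \cite{BD}, and rests on the
barotropic theory of \cite{Lions,FNP}. In \cite{DF} the resistivity has to
\emph{grow} with the temperature, and the growth exponent of the viscosity has
to be smaller than $65/27$, which falls short of $5/2$. The resistivity is
constant in \cite{HW}. The more recent theory of boundary driven flows
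\cite{FGKS,BF} takes both the viscosity and the resistivity comparable to
$1+\vt$, and the monograph \cite{FN}, which treats the case $\BB=0$, allows at
most linear growth of the viscosity. Resistivity is dispensed with in \cite{LS},
but in two dimensions and for a field normal to the plane of motion, which is
then transported like a density. As far as we know, no three-dimensional
large-data existence theorem covers \eqref{SB}.

\head{Mathematical difficulties.}
There are two obstacles, of which the second is the more serious.
\begin{itemize}
\item[-] The plasma becomes a perfect conductor as it heats up. Hence the bound
for $\BB$ in $L^2(0,T;H^1)$ is lost, and the Lorentz force is not known to be
integrable. The Maxwell stress has to be controlled without these two facts.
\item[-] Compactness of the density comes from the effective viscous flux
identity, which controls density oscillations only with the weight $1/\mu(\vt)$.
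In the usual argument \cite[Chap.~3]{FN} this weight is removed by H\"older's
inequality, and one needs $\mu(\vt)^3$ to be integrable over $Q$. Under
\eqref{SB} this means $\vt\in L^{15/2}(Q)$, whereas the estimates give only
$\vt\in L^{31/6}(Q)$. Moreover, since $\eta=0$, the entropy production contains
no term in $\dive\uu$ with a growing weight that could make up for the loss.
\end{itemize}

\head{The weak formulation.}
We keep the solution concept of \cite{DF,FN}. With $s$ the specific entropy,
\eqref{e4} is replaced by the \emph{entropy inequality}
\begin{equation}\label{sigma}
\begin{gathered}
\partial_t(\vr s)+\dive\big(\vr s\uu-\kappa(\vt)\nabla\log\vt\big)\ge\sigma,\\
\sigma:=\frac1\vt\Big(\frac{\mu(\vt)}2|\bD\uu|^2+\eta(\vt)|\dive\uu|^2
 +\lambda(\vt)|\curl\BB|^2\Big)+\kappa(\vt)|\nabla\log\vt|^2,
\end{gathered}
\end{equation}
together with the conservation of the \emph{total energy}
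\begin{equation}\label{energy}
\mathcal E:=\io\Big(\frac12\vr|\uu|^2+\vr e+\frac12|\BB|^2
 -\frac12\vr\Psi\Big)\dd x .
\end{equation}
The Lorentz force is written as $\dive\bM$, where
$\bM:=\BB\otimes\BB-\frac12|\BB|^2\bI$.

\head{Our results.}
Theorem \ref{thm:ex} gives global weak solutions for a class of continuous
coefficients which contains \eqref{SB}. If the radiative conductivity $\vt^3$ is
included, as it is in \cite{DF}, the viscosity may grow like $\vt^{7/2}$ and the
resistivity may decay like $\vt^{-7/2}$. We deduce this from a stability
statement, Theorem \ref{thm:st}.

The main step concerns the Young measure $\nu$ generated by a sequence of
densities with weak limit $\vr$. We use the momentum equation twice, with the
same test function. First we commute the viscous stress with the Riesz
transforms, which gives the effective viscous flux identity of \cite{Lions,F04};
from this we retain only a sign. Then we leave the stress as it is, and bound it
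by the entropy production. For the coefficients \eqref{SB}, say, the outcome is
the pointwise estimate
\[
\int|z-\vr|^{10/3}\dd\nu(z)\le C(1+\vt)^{7/2}\,\zeta\qquad
\text{with }\zeta\in L^1(Q).
\]
A pointwise bound can be interpolated at each fixed time, where $\vt$ is much
more integrable than it is over $Q$. In this way we find that the variance of
$\nu$ is integrable. From there we conclude by the argument of \textsc{Feireisl}
\cite{F01}. Its formulation through centred moments of $\nu$ appears in
\cite[Sec.~2]{LZ}, where an integrated bound on these moments is proved for
constant viscosities.

\head{Plan of the paper.}
Section \ref{s:setup} contains the hypotheses and the two theorems. The a priori
estimates are derived in Section \ref{s:est}, approximate solutions are
introduced in Section \ref{s:app}, and both theorems are proved in Section
\ref{s:lim}. Three elementary lemmas on weak limits are collected in the
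Appendix.

\section{\bf Setup and results}\label{s:setup}

\subsection{Preliminaries}

\begin{notation}
We abbreviate $L^r(0,T;X)$ to $L^rX$, and write $\|\cdot\|_q$ for the norm of
$L^q=L^q(\Omega)$. The space $L^2_{\rm div}$ is the closure in $L^2$ of the
solenoidal fields of class $C_c^\infty(\Omega)$, and $C_{\rm w}X$ is the space of
weakly continuous maps $[0,T]\to X$. Positive constants $c,C$ may change from
line to line. We set
\[
\cH:=\{h\in C^\infty([0,\infty)):\ h(0)=0,\ h'(z)=0\text{ for large }z\}.
\]
We fix a concave $\cT\in\cH$ with $\cT(z)=z$ on $[0,1]$ and $\cT=2$ on
$[3,\infty)$, and put $\cT_k(z):=k\cT(z/k)$ for $k>0$. The operators
$\nabla\Delta^{-1}$ and $\cR_{ij}:=\partial_i\partial_j\Delta^{-1}$ act on $\R^3$,
functions on $\Omega$ being extended by zero. For a scalar $g$, $\cR[g]$ is the
matrix $(\cR_{ij}g)$; for a vector $\vv$, $\cR\vv$ is the vector
$(\sum_j\cR_{ij}v_j)$.
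\end{notation}

\noindent\textbf{Known tools.} Let $\Omega$ be a smooth bounded domain and
$1<q<\infty$. Statement (T1) below is proved in \cite{AS}, (T2) and (T3) can be
found in \cite[Chap.~10]{FN}, and (T4) follows from the regularization lemma of
\cite{DL}.
\begin{itemize}
\item[(T1)] If $\BB\in L^2_{\rm div}$ and $\curl\BB\in L^{4/3}$, then
$\|\BB\|_{W^{1,4/3}}\le C(\|\curl\BB\|_{4/3}+\|\BB\|_2)$.
\item[(T2)] There is a linear operator $\mathcal B$, bounded from $L^q$ to
$W^{1,q}_0$ for every $q$, with $\dive\mathcal Bf=f-|\Omega|^{-1}\io f$. It
extends in such a way that $\|\mathcal B\dive\vv\|_q\le C\|\vv\|_q$, where
$\dive\vv$ is the functional $\varphi\mapsto-\io\vv\cdot\nabla\varphi$ on
$W^{1,q'}$. Moreover, a function in $L^1$ whose gradient is in $W^{-1,q}$ belongs
to $L^q$.
\item[(T3)] If $g_n\weakto g$ in $L^q(\R^3)$ and $\vv_n\weakto\vv$ in
$L^{\tilde q}(\R^3)$, with $1<\tilde q<\infty$ and $1/r:=1/q+1/\tilde q<1$, then
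$\cR[g_n]\vv_n-g_n\cR\vv_n\weakto\cR[g]\vv-g\cR\vv$ in $L^r(\R^3)$.
\item[(T4)] Let $z\ge0$ be bounded, $\uu\in L^2(0,T;H^1(\R^3))$ and $F$
integrable. Suppose that $\partial_tz+\dive(z\uu)=F$ weakly in
$[0,T)\times\R^3$, with initial value $z_0$. Then for every $h\in\cH$
\[
\partial_th(z)+\dive(h(z)\uu)+(zh'(z)-h(z))\dive\uu=h'(z)F
\]
weakly, with initial value $h(z_0)$.
\end{itemize}

\subsection{Assumptions}

\head{Hypothesis (0).} $\Omega\subset\R^3$ is a bounded connected open set with
smooth boundary, $T>0$, and $G\ge0$.

\head{Hypothesis (I).} The equation of state is that of \cite{DF,FN}. With $a>0$
and $Z:=\vr\vt^{-3/2}$,
\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad
\vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad
\vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3 .
\]
Here $P\in C^1([0,\infty))\cap C^2((0,\infty))$, $P(0)=0$, $P'>0$ on
$[0,\infty)$, and for $Z>0$
\[
0<\tfrac53P(Z)-ZP'(Z)\le CZ,\qquad
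\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}>0,\qquad
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2}.
\]
An example is $P(Z)=Z+Z^{5/3}$. The hypothesis implies $P'\ge cZ^{2/3}$,
$P\le C(Z+Z^{5/3})$ and $-C/Z\le\mathcal S'<0$. Thus $p$, $\vr e$ and $\vr s$ are
continuous on $[0,\infty)\times(0,\infty)$, the function $\vr s$ is strictly
increasing in $\vt$ for every $\vr\ge0$, and
\begin{gather}
c(\vr^{5/3}+\vt^4)\le p,\ \vr e\le C(1+\vr^{5/3}+\vt^4),\qquad
\partial_\vr p\ge c\vr^{2/3},\label{eos1}\\
|\vr s|\le C\big(\vt^3+\vr+\vr|\log\vr|+\vr|\log\vt|\big).\label{eos2}
\end{gather}
For each $Z_0>0$ the function $Z(\mathcal S(Z)-\mathcal S(Z_0))$ is bounded from
above, so that
\begin{equation}\label{eos3}
\vr s\le\mathcal S(Z_0)\vr+C(Z_0)(\vt^{3/2}+\vt^3).
\end{equation}

\head{Hypothesis (II).} The functions $\mu,\eta,\kappa,\lambda$ are continuous
on $[0,\infty)$. There are $c_0,c_1>0$ and $\beta\in(\frac43,3]$ such that, with
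$\alpha:=\frac32\beta-1$,
\begin{equation}\label{hyp2}
\begin{aligned}
c_0(1+\vt)&\le\mu(\vt)\le c_1(1+\vt)^\alpha,&
0&\le\eta(\vt)\le c_1(1+\vt)^\alpha,\\
c_0(1+\vt)^\beta&\le\kappa(\vt)\le c_1(1+\vt)^3,&
\qquad c_0(1+\vt)^{-\alpha}&\le\lambda(\vt)\le c_1(1+\vt)^\alpha .
\end{aligned}
\end{equation}
Any $\beta\in[\frac73,\frac52]$ accommodates \eqref{SB}, for instance in the form
\begin{equation}\label{SB2}
\mu=\mu_0(1+\vt)^{5/2},\quad\eta=0,\quad
\kappa=\kappa_0(1+\vt)^{5/2}+\kappa_R\vt^3,\quad
\lambda=\lambda_0(1+\vt)^{-3/2},
\end{equation}
with $\mu_0,\kappa_0,\lambda_0>0$ and $\kappa_R\ge0$.

\head{Initial data.} We suppose that
\begin{equation}\label{data}
\begin{gathered}
\vr_0\in L^{5/3},\quad\vr_0\ge0,\quad\io\vr_0>0,\qquad
\vt_0\in L^4,\quad\vt_0>0\ \text{a.e.},\quad\vr_0\log\vt_0\in L^1,\\
\sqrt{\vr_0}\,\uu_0\in L^2,\qquad\BB_0\in L^2_{\rm div}.
\end{gathered}
\end{equation}
The corresponding entropy density and total energy are denoted by $(\vr s)_0$
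and $\mathcal E_0$.

\subsection{Global existence and stability}

\begin{definition}[Weak solutions]\label{def}
A quadruple $(\vr,\uu,\vt,\BB)$, with $\vr\ge0$ and $\vt>0$ a.e.\ in $Q$, is a
\emph{weak solution} of \eqref{e1}--\eqref{bc} with the data \eqref{data} if
\begin{gather*}
\vr\in L^\infty L^{5/3},\qquad\vt\in L^\infty L^4,\qquad
\sqrt\vr\,\uu\in L^\infty L^2,\qquad\BB\in L^\infty L^2_{\rm div},\\
\uu\in L^2H^1_0,\qquad\log\vt\in L^2H^1,\qquad
\curl\BB\in L^1(Q),\qquad\sigma\in L^1(Q),
\end{gather*}
and the following relations hold for test functions of class
$C_c^\infty([0,T)\times\overline\Omega)$:
\begin{itemize}
\item[-] the continuity equation, for $h(z)=z$ and for every $h\in\cH$:
\begin{equation}\label{w1}
\iq h(\vr)(\partial_t\varphi+\uu\cdot\nabla\varphi)
 -\big(\vr h'(\vr)-h(\vr)\big)\varphi\dive\uu=-\io h(\vr_0)\varphi(0);
\end{equation}
\item[-] the momentum equation, for $\bphi$ vanishing near $\partial\Omega$:
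\begin{equation}\label{w2}
\iq\vr\uu\cdot\partial_t\bphi+(\vr\uu\otimes\uu+p\bI-\bS-\bM):\nabla\bphi
 +\vr\nabla\Psi\cdot\bphi=-\io\vr_0\uu_0\cdot\bphi(0);
\end{equation}
\item[-] the induction equation, for $\bphi$ with $\bphi\cdot\nn=0$ on
$\partial\Omega$:
\begin{equation}\label{w3}
\iq\BB\cdot\partial_t\bphi-(\BB\times\uu+\lambda(\vt)\curl\BB)\cdot\curl\bphi
 =-\io\BB_0\cdot\bphi(0);
\end{equation}
\item[-] the entropy inequality, for $\varphi\ge0$:
\begin{equation}\label{w4}
\iq\vr s\,\partial_t\varphi+(\vr s\uu-\kappa(\vt)\nabla\log\vt)\cdot\nabla\varphi
 +\sigma\varphi\le-\io(\vr s)_0\varphi(0);
\end{equation}
\item[-] the total energy balance: $\mathcal E(t)=\mathcal E_0$ for a.a.\
$t\in(0,T)$.
\end{itemize}
\end{definition}

The computations of Section \ref{s:est} show that the stated regularity makes
all these integrals finite.

\begin{maintheorem}[Existence]\label{thm:ex}
Under Hypotheses {\rm(0)--(II)}, problem \eqref{e1}--\eqref{bc} has a weak
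solution for all initial data satisfying \eqref{data}. In particular, this holds
for the Spitzer--Braginskii coefficients \eqref{SB2}.
\end{maintheorem}

\begin{maintheorem}[Stability]\label{thm:st}
Assume Hypotheses {\rm(0)} and {\rm(I)}. Let $\mu_n,\eta_n,\kappa_n,\lambda_n$
satisfy Hypothesis {\rm(II)} with $c_0,c_1,\beta$ independent of $n$, and
converge to $\mu,\eta,\kappa,\lambda$ locally uniformly on $[0,\infty)$. Let
$0\le G_n\to G$, and let $(\vr_n,\uu_n,\vt_n,\BB_n)$ be corresponding weak
solutions. Suppose that their initial data converge to data satisfying
\eqref{data}, in the sense that
\begin{equation}\label{dataconv}
\begin{gathered}
\vr_{0,n}\to\vr_0\ \text{in }L^{5/3},\qquad\vt_{0,n}\to\vt_0\ \text{in }L^4,
\qquad(\vr s)_{0,n}\to(\vr s)_0\ \text{in }L^1,\\
\sqrt{\vr_{0,n}}\,\uu_{0,n}\to\sqrt{\vr_0}\,\uu_0\quad\text{and}\quad
\BB_{0,n}\to\BB_0\quad\text{in }L^2 .
\end{gathered}
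\end{equation}
Then, along a subsequence, $(\vr_n,\vt_n,\BB_n)\to(\vr,\vt,\BB)$ a.e.\ in $Q$ and
$\uu_n\weakto\uu$ in $L^2H^1_0$, where $(\vr,\uu,\vt,\BB)$ is a weak solution for
the limit coefficients and data.
\end{maintheorem}

\begin{remark}[Scope]
As in \cite{DF}, the proof needs the radiation pressure $\frac a3\vt^4$ and the
growth of $p$ like $\vr^{5/3}$. The coefficients $\mu,\kappa,\lambda$ are
positive and finite at $\vt=0$, so that \eqref{SB} is imposed as a
high-temperature law. We do not treat the Hall term or the anisotropic tensors
of a strongly magnetized plasma.
\end{remark}

\section{\bf A priori estimates}\label{s:est}

We work in the setting of Theorem \ref{thm:st} and drop the index $n$. All bounds
are uniform in $n$, once finitely many terms of the sequence have been
discarded. The first three estimates and the last one follow the pattern of
\cite[Chap.~2]{FN}.

\head{First estimate: energy.}
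By \eqref{w1} the mass $\io\vr$ is conserved. The Hardy--Littlewood--Sobolev
inequality and interpolation give
$\io\vr\Psi\le C\|\vr\|_{6/5}^2\le C\|\vr\|_{5/3}^{5/6}$. Hence the energy balance
and \eqref{eos1} yield
\begin{equation}\label{est1}
\|\vr\|_{L^\infty L^{5/3}}+\|\vt\|_{L^\infty L^4}
 +\|\sqrt\vr\,\uu\|_{L^\infty L^2}+\|\BB\|_{L^\infty L^2}\le C .
\end{equation}
In particular $\vr\uu$ is bounded in $L^\infty L^{5/4}$, $\nabla\Psi$ in
$L^\infty L^{15/4}$, and $\vr\nabla\Psi$ in $L^\infty L^{15/13}$.

\head{Second estimate: entropy production.}
Test functions depending only on $t$ in \eqref{w4} give, for a.a.\ $\tau$,
\begin{equation}\label{entr}
\io(\vr s)_0+\int_0^\tau\!\!\io\sigma\le\io\vr s(\tau)\le C,
\end{equation}
where we used \eqref{eos3} and \eqref{est1}. Therefore
\begin{equation}\label{est2}
D(t):=1+\io\sigma(t,x)\dd x\qquad\text{is bounded in }L^1(0,T).
\end{equation}
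Since $\mu(\vt)/\vt\ge c_0$ and $\|\bD\uu\|_2^2\ge2\|\nabla\uu\|_2^2$ on $H^1_0$,
the velocity is bounded in $L^2H^1_0$.

\head{Third estimate: temperature.}
We have $|\nabla(1+\vt)^{\beta/2}|^2\le C\sigma$, and $(1+\vt)^{\beta/2}$ is
bounded in $L^\infty L^2$. By the Sobolev and H\"older inequalities,
\begin{equation}\label{est3}
\|(1+\vt(t))^\beta\|_3\le CD(t),\qquad
\iq\vt^{\beta+8/3}\le\int_0^T\|\vt^\beta\|_3\,\|\vt\|_4^{8/3}\dd t\le C .
\end{equation}
The limit data satisfy $(\vr s)_0>\vr_0\inf\mathcal S$ where $\vr_0>0$, and
$(\vr s)_0>0$ elsewhere. So we can fix $Z_0$ with
$\mathcal S(Z_0)\io\vr_0<\io(\vr s)_0$, and by \eqref{dataconv} this inequality
holds with a uniform gap for large $n$. Then \eqref{entr} and \eqref{eos3} give
$\io(\vt^{3/2}+\vt^3)\ge c$ for a.a.\ $t$. In view of the bound in $L^4$, there is
$\delta>0$ with $|\{\delta\le\vt(t)\le1/\delta\}|\ge\delta$ for a.a.\ $t$. As
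$|\nabla\log\vt|^2\le C\sigma$, Poincar\'e's inequality yields
\begin{equation}\label{est3b}
\|\log\vt\|_{L^2H^1}\le C .
\end{equation}

\head{Fourth estimate: fluxes.}
Introduce the weight $w:=(1+\vt)^{(\alpha+1)/2}=(1+\vt)^{3\beta/4}$. By
\eqref{hyp2}, each of $\vt\mu$, $\vt\eta$, $\vt\lambda$ and $\vt/\lambda$ is at
most $Cw^2$. Consequently
\begin{equation}\label{key}
|\bS|+|\curl\BB|+\lambda(\vt)|\curl\BB|\le Cw\sqrt\sigma\qquad\text{a.e.\ in }Q .
\end{equation}
Since $\frac{15}8\beta\le\beta+\frac83$ for $\beta\le3$, \eqref{est3} gives
\begin{equation}\label{estw}
\io w(t)^4\le CD(t)^3,\qquad\|w\|_{L^{5/2}(Q)}\le C .
\end{equation}
Thus $\bS$, $\curl\BB$ and $\lambda(\vt)\curl\BB$ are bounded in $L^{10/9}(Q)$.
Next, $|\kappa(\vt)\nabla\log\vt|\le C(1+\vt)^{3/2}\sqrt\sigma$ is bounded in
$L^{8/7}(Q)$. Finally, $\uu$ and $\log\vt$ are bounded in $L^2L^6$, while
$\vr\uu$, $\vr$, $\vr\log\vr$ and $\vt^3$ are bounded in $L^\infty L^{5/4}$. With
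\eqref{eos2} we obtain
\begin{equation}\label{est4}
\vr\uu\otimes\uu,\quad\vr s,\quad\vr s\uu\qquad
\text{are bounded in }L^{30/29}(Q).
\end{equation}

\head{Fifth estimate: magnetic field.}
By \eqref{key} and \eqref{estw},
$\|\curl\BB\|_{4/3}\le C\|w\|_4D^{1/2}\le CD^{5/4}$. Hence (T1) gives
\begin{equation}\label{est5}
\|\BB(t)\|_{W^{1,4/3}}\le CD(t)^{5/4}\qquad\text{for a.a.\ }t .
\end{equation}
The right-hand side need not be integrable. However,
$W^{1,4/3}\subset L^{12/5}$, and therefore
\[
\io|\BB|^{32/15}\le\|\BB\|_2^{4/3}\,\|\BB\|_{12/5}^{4/5}\le CD(t).
\]
So the Maxwell stress $\bM$ is bounded in $L^{16/15}(Q)$.

\head{Sixth estimate: pressure.}
Let $h:=(1+\cT_k)^{1/18}-1\in\cH$. Both $h(\vr)$ and $\vr h'(\vr)$ are bounded in
$L^\infty L^{30}$, uniformly in $k$. By (T2), $\mathcal Bh(\vr)$ is bounded in
$L^\infty W^{1,30}_0$. By \eqref{w1},
\[
\partial_t\mathcal Bh(\vr)=-\mathcal B\dive(h(\vr)\uu)
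 -\mathcal B\big[(\vr h'(\vr)-h(\vr))\dive\uu\big].
\]
This is bounded in $L^2L^5$, because $h(\vr)\uu$ is bounded in $L^2L^5$ and
$W^{1,15/8}\subset L^5$.

Take $\psi\in C_c^\infty(0,T)$ with $0\le\psi\le1$ and $\|\psi'\|_{L^1}\le2$, and
mollify \eqref{w2} in time. By the last statement of (T2) the mollified pressure
has values in $L^{30/29}$, so we may test the mollified equation with
$\psi\mathcal Bh(\vr)$. The terms other than the pressure term are bounded, since
$\vr\uu\otimes\uu-\bS-\bM$ and $\vr\nabla\Psi$ are bounded in $L^{30/29}(Q)$ and
$\vr\uu$ in $L^\infty L^{5/4}$. The contribution of the mean value of $h(\vr)$ is
bounded by \eqref{est1}. Removing the mollification by Fatou's lemma, we find
$\iq\psi\,p\,h(\vr)\le C$. Let $\psi\to1$ and $k\to\infty$ to get
$\iq\vr^{5/3+1/18}\le C$. As $\beta+\frac83>4$, \eqref{eos1} and \eqref{est3} show
that
\begin{equation}\label{est6}
p\ \text{ and }\ \vr e\quad\text{are bounded in }L^r(Q)\text{ for some }r>1 .
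\end{equation}

\section{\bf Approximation}\label{s:app}

Approximate solutions are provided by the main theorem of \cite{DF}. We need it
only for smooth data and linearly growing coefficients.

\begin{theorem}[Ducomet and Feireisl \cite{DF}]\label{thm:DF}
Assume Hypotheses {\rm(0)} and {\rm(I)}, with $G>0$. Let
$\mu,\eta,\lambda,\kappa_F$ be smooth positive functions on $[0,\infty)$ which
equal $1+\vt$ for large $\vt$, and let $\kappa=\kappa_F+\kappa_R\vt^3$ with
$\kappa_R>0$. Let $\vr_0,\vt_0\in C^\infty(\overline\Omega)$ be positive, and let
$\uu_0,\BB_0\in C_c^\infty(\Omega;\R^3)$ with $\dive\BB_0=0$. Then
\eqref{e1}--\eqref{bc} has a weak solution in the sense of Definition \ref{def}.
\end{theorem}

These solutions also satisfy $\BB\in L^2H^1$, so for them the two forms
$\curl\BB\times\BB$ and $\dive\bM$ of the Lorentz force agree.

\begin{lemma}\label{l:app}
Coefficients and data as in Theorem \ref{thm:ex} are limits, in the sense of
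Theorem \ref{thm:st}, of coefficients and data to which Theorem \ref{thm:DF}
applies.
\end{lemma}

\begin{proof}
\textbf{Step 1: coefficients.} Put $G_n:=G+1/n$. Let $0\le\chi_n\le1$ be smooth,
equal to $1$ on $[0,n]$ and to $0$ on $[2n,\infty)$. For
$f\in\{\mu,\eta,\lambda,\kappa\}$ choose a smooth $\tilde f_n$ with
$f<\tilde f_n\le f+1/n$ on $[0,2n]$. With
$\varepsilon_n:=\frac12c_0(2n)^{\beta-3}$, set
\[
f_n:=\chi_n\tilde f_n+(1-\chi_n)(1+\vt)\quad(f=\mu,\eta,\lambda),\qquad
\kappa_n:=\chi_n\tilde\kappa_n+(1-\chi_n)(1+\vt+\varepsilon_n\vt^3).
\]
On $[0,2n]$ we have $\varepsilon_n\vt^3\le\frac12c_0\vt^\beta<\tilde\kappa_n$.
Hence $\kappa_n-\varepsilon_n\vt^3$ is positive, and it equals $1+\vt$ for
$\vt\ge2n$. On $[n,\infty)$ we have
$\varepsilon_n\vt^3\ge2^{\beta-4}c_0\vt^\beta$. Since also
$\varepsilon_n\le c_0$ and $\alpha>1$, the bounds \eqref{hyp2} hold with constants
independent of $n$.

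\textbf{Step 2: data.} Consider the bounded functions
\[
\min\{\vr_0,n\}+\tfrac1n,\qquad
\min\{\max\{\vt_0,\tfrac1n\},n\},\qquad
\uu_0\mathbf 1_{\{|\uu_0|\le n^{1/4}\}} .
\]
They satisfy \eqref{dataconv} by \eqref{eos2} and dominated convergence. For
fixed $n$ we approximate them, boundedly and a.e., by smooth functions as in
Theorem \ref{thm:DF}, keeping the lower bound $1/n$ for the first two. The field
$\BB_0$ is approximated by the definition of $L^2_{\rm div}$. A diagonal choice
concludes the proof.
\end{proof}

\section{\bf Passage to the limit}\label{s:lim}

We return to the sequence of Theorem \ref{thm:st}, and write
$\mm_n:=\vr_n\uu_n$, $p_n:=p(\vr_n,\vt_n)$, and so on. Subsequences are not
relabelled. Only countably many functions $h\in\cH$ will be used, so all the weak
limits below may be taken along one subsequence.

\subsection{Velocity, magnetic field and temperature}

\begin{lemma}[Compactness]\label{l:comp}
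Along a subsequence, with $\mm:=\vr\uu$,
\begin{align}
&\uu_n\weakto\uu\ \text{ in }L^2H^1_0,\qquad
 \vr_n\to\vr\ \text{ in }C_{\rm w}L^{5/3},\qquad
 \mm_n\to\mm\ \text{ in }C_{\rm w}L^{5/4},\label{c1}\\
&\mm_n\otimes\uu_n\weakto\mm\otimes\uu\ \text{ in }L^{30/29}(Q),\label{c2}\\
&h(\vr_n)\to\bar h\ \text{ in }C_{\rm w}L^q,\qquad
 h(\vr_n)\uu_n\weakto\bar h\uu\ \text{ in }L^2L^6\qquad
 (h\in\cH,\ 1<q<\infty),\label{c3}\\
&\BB_n\to\BB\ \text{ in }L^2(Q)\text{ and a.e.},\qquad
 \bM_n\to\bM\ \text{ in }L^{30/29}(Q),\label{c4}\\
&\vt_n\to\vt>0\ \text{ a.e.},\qquad
 \log\vt_n\weakto\log\vt\ \text{ in }L^2H^1 .\label{c5}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: density and momentum.} By the equations and Section \ref{s:est},
the time derivatives of $\vr_n$, $h(\vr_n)$, $\mm_n$ and $\BB_n$ are bounded in
$L^rW^{-1,r}$ for some $r>1$. The Arzel\`a--Ascoli theorem gives convergence in
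the spaces $C_{\rm w}$, with $C_{\rm w}L^2$ for $\BB_n$. Since $L^{5/4}$ embeds
compactly into $H^{-1}$, all four sequences converge strongly in
$C([0,T];H^{-1})$. Pairing with $\uu_n$ identifies the products in
\eqref{c1}--\eqref{c3}.

\textbf{Step 2: magnetic field.} Fix $L,\delta>0$. By \eqref{est2}, the set of
times with $D_n(t)+D_j(t)>L$ has measure at most $C/L$. At the other times,
\eqref{est5} and the compact embedding $W^{1,4/3}\Subset L^2$ give
\[
\|\BB_n(t)-\BB_j(t)\|_2\le C\delta L^{5/4}
 +C_\delta\|\BB_n(t)-\BB_j(t)\|_{H^{-1}} .
\]
Using \eqref{est1} on the first set, we get
$\limsup_{n,j\to\infty}\|\BB_n-\BB_j\|_{L^2(Q)}^2\le C/L+C\delta^2L^{5/2}$. Let
$\delta\to0$ and then $L\to\infty$. Together with the bound for $\bM_n$ in
$L^{16/15}(Q)$, this proves \eqref{c4}.

\textbf{Step 3: temperature.} We use the monotonicity argument of
\cite[Chap.~3]{FN}. Let $\pi_{t,x}$ be the Young measure on $[0,\infty)\times\R$
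generated by $(\vr_n,\log\vt_n)$. It represents the weak limit of every
equi-integrable continuous function of these variables \cite{Ball}. Let $H$ be
bounded and Lipschitz on $\R$, and let $h\in C_c^\infty(0,\infty)$. By \eqref{w1}
and \eqref{est3b}, Lemma \ref{A1} applies to $h(\vr_n)$ and $H(\log\vt_n)$, so
that
\[
\int h(z)H(y)\dd\pi(z,y)=\int h\dd\pi\int H\dd\pi\qquad\text{a.e.\ in }Q.
\]
This is trivially true for $h=1$ as well. Letting $h$ and $H$ run through
countable determining families, we see that $\pi=\nu\otimes\omega$ is a product
measure a.e.\ in $Q$.

By \eqref{w4}, the distribution
$\partial_t(\vr_ns_n)+\dive(\vr_ns_n\uu_n-\kappa_n(\vt_n)\nabla\log\vt_n)$ is a
nonnegative measure on $Q$. Its mass is bounded. Indeed, given
$\varphi\in C_c^\infty(Q)$ with $0\le\varphi\le1$, choose a nonincreasing
$\psi\in C_c^\infty([0,T))$ equal to $1$ at $t=0$ and on the support of $\varphi$,
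test \eqref{w4} with $\psi-\varphi$, and use \eqref{entr}. Hence Lemma \ref{A1}
also applies to $\vr_ns_n$ and $\arctan\log\vt_n$. In terms of
$\Sigma(y):=\int(\vr s)(z,e^y)\dd\nu(z)$, its conclusion reads
\[
\iint\big(\Sigma(y)-\Sigma(y')\big)(\arctan y-\arctan y')
 \dd\omega(y)\dd\omega(y')=0 .
\]
Since $\Sigma$ is strictly increasing, $\omega$ is a Dirac mass. So $\log\vt_n$
converges in measure, and \eqref{c5} follows.
\end{proof}

\subsection{A pointwise bound for the oscillations of the density}

From now on $\nu=\nu_{t,x}$ is the Young measure of $(\vr_n)$. We write
$\av f:=\int f(z)\dd\nu(z)$, so that $\vr=\av z$ and $\bar h=\av h$, and
\[
\Cov(f,h):=\av{fh}-\av f\av h
 =\frac12\iint\big(f(z)-f(z')\big)\big(h(z)-h(z')\big)\dd\nu(z)\dd\nu(z'),
\]
with $\Var h:=\Cov(h,h)$. Inside these brackets $p$ stands for
$z\mapsto p(z,\vt(t,x))$. The functions $\sigma_n+|\dive\uu_n|^2$ are bounded in
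$L^1(Q)$, and converge weakly$^*$ to a finite measure on $\overline Q$. We let
$\zeta\in L^1(Q)$ be the density of its absolutely continuous part. As before,
$w:=(1+\vt)^{3\beta/4}$.

\begin{proposition}\label{p:flux}
Let $h\in\cH$, and let $X_h$ be the weak limit in $L^2(Q)$ of
$(h(\vr_n)-\bar h)\dive\uu_n$. Then, a.e.\ in $Q$,
\begin{align}
\Cov(p,h)&=\big(\tfrac43\mu(\vt)+\eta(\vt)\big)X_h,\label{flux}\\
|\Cov(p,h)|&\le Cw\,(\zeta\Var h)^{1/2},\label{cov}
\end{align}
with $C$ independent of $h$.
\end{proposition}

\begin{proof}
Put $h_n:=h(\vr_n)$, $g_n:=h_n-\bar h$ and $\bA_n:=\nabla\Delta^{-1}g_n$. By
\eqref{c3}, $\bA_n\to0$ uniformly on $Q$. For every $1<q<\infty$, the symmetric
matrices $\nabla\bA_n=\cR[g_n]$ are bounded in $L^\infty L^q$ and tend weakly to
zero. Let $\bar f$ be the weak limit in $L^2(Q)$ of
$f_n:=(\vr_nh'(\vr_n)-h_n)\dive\uu_n$. The test functions in \eqref{w1} need not
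vanish on $\partial\Omega$, so \eqref{w1} and its limit hold on $\R^3$ after
extension by zero. Thus
\[
\partial_t\bA_n=-\cR(h_n\uu_n-\bar h\uu)-\nabla\Delta^{-1}(f_n-\bar f)\in L^2L^6 .
\]

\textbf{Step 1: testing the momentum equation.} Let $\psi\in C_c^\infty(Q)$. All
fluxes in \eqref{w2} are bounded in $L^r(Q)$ for some $r>1$, and
$\mm_n\in L^\infty L^{5/4}$. So $\psi\bA_n$ is an admissible test function, by
density. The terms in which $\bA_n$ is not differentiated tend to zero. So does
$\iq\psi\bM_n:\nabla\bA_n$, by \eqref{c4}. What remains is
\[
\iq\psi\,(p_ng_n-\bS_n:\nabla\bA_n)=-I_n^1+I_n^2+I_n^3+o(1),
\]
where
\begin{align*}
I_n^1&:=\iq\psi\big(\mm_n\otimes\uu_n:\cR[h_n]-\mm_n\cdot\cR(h_n\uu_n)\big),\\
I_n^2&:=\iq\psi\big(\mm_n\otimes\uu_n:\cR[\bar h]-\mm_n\cdot\cR(\bar h\uu)\big),
\qquad I_n^3:=\iq\psi\,\mm_n\cdot\nabla\Delta^{-1}(f_n-\bar f).
\end{align*}
We have $I_n^3\to0$, because $\mm_n$ converges strongly in $L^2H^{-1}$ and
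$\psi\nabla\Delta^{-1}(f_n-\bar f)\weakto0$ in $L^2H^1_0$. By \eqref{c1},
\eqref{c2} and the symmetry of $\cR$,
\[
I_n^2\to\iq\uu\cdot\mathbf K,\qquad
\mathbf K:=\cR[\bar h](\psi\mm)-\bar h\,\cR(\psi\mm).
\]
Likewise $I_n^1=\iq\uu_n\cdot\mathbf K_n$, where $\mathbf K_n$ is formed in the
same way from $h_n$ and $\mm_n$. Fix $r\in(\frac65,\frac54)$. Then $\mathbf K_n$
is bounded in $L^\infty L^r$, and by (T3) $\mathbf K_n(t)\weakto\mathbf K(t)$ in
$L^r$ for every $t$. Hence $\mathbf K_n\to\mathbf K$ in $L^2H^{-1}$, and $I_n^1$
has the same limit as $I_n^2$. By \eqref{est6} and \eqref{c5},
$p_ng_n\weakto\Cov(p,h)$. As $\bS_n:\nabla\bA_n$ is equi-integrable, we have
shown that
\begin{equation}\label{SA}
\bS_n:\nabla\bA_n\weakto\Cov(p,h)\qquad\text{in }L^1(Q).
\end{equation}

\textbf{Step 2: two quadratic limits.} For $\vv\in L^2H^1$, two integrations by
parts give, with summation over repeated indices,
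\[
\iq\psi\,(\nabla\vv:\nabla\bA_n-g_n\dive\vv)
 =\iq(\partial_j\psi\dive\vv-\partial_i\psi\,\partial_jv_i)A_{n,j}.
\]
The right-hand side tends to zero, uniformly for $\vv$ in bounded sets. We choose
$\vv=\uu_n$ and then $\vv=\bA_n$, noting that $\dive\bA_n=g_n$ and
$g_n^2\weakto\Var h$. This gives
\begin{equation}\label{quad}
\bD\uu_n:\nabla\bA_n\weakto\tfrac43X_h,\qquad
|\nabla\bA_n|^2\weakto\Var h\qquad\text{in }L^1(Q).
\end{equation}

\textbf{Step 3: conclusion.} We have
$\bS_n:\nabla\bA_n=\mu_n(\vt_n)\,\bD\uu_n:\nabla\bA_n
+\eta_n(\vt_n)\,g_n\dive\uu_n$, and both coefficients converge a.e. So
\eqref{flux} follows from \eqref{SA}, \eqref{quad} and Lemma \ref{A2}.

On the other hand, \eqref{key} gives
\[
|\bS_n:\nabla\bA_n|\le Cw_n\sqrt{\sigma_n}\,|\nabla\bA_n| .
\]
Let $\ell$ be the weak limit of $\sqrt{\sigma_n}\,|\nabla\bA_n|$. By
\eqref{estw}, the right-hand side above is bounded in $L^r(Q)$ for some $r>1$,
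and by Lemma \ref{A2} its weak limit is $Cw\ell$. Hence $|\Cov(p,h)|\le Cw\ell$ by
\eqref{SA}. Lemma \ref{A3} and \eqref{quad} give $\ell^2\le\zeta\Var h$, which
proves \eqref{cov}.
\end{proof}

\begin{proposition}\label{p:var}
We have $\av{|z-\vr|^{10/3}}\le Cw^2\zeta$ a.e.\ in $Q$. Moreover, the variance
$V:=\av{|z-\vr|^2}$ belongs to $L^1(Q)$.
\end{proposition}

\begin{proof}
Take $\chi_k\in C_c^\infty(0,\infty)$ with $0\le\chi_k\uparrow1$, and put
$h_k(z):=\int_0^zy^{2/3}\chi_k(y)\dd y$. By \eqref{eos1}, both $h_k$ and $p-ch_k$
are nondecreasing in $z$, so that $\Cov(p,h_k)\ge c\Var h_k$. Now \eqref{cov}
yields $\Var h_k\le Cw^2\zeta$. Letting $k\to\infty$, we obtain
\[
\iint\big|z^{5/3}-(z')^{5/3}\big|^2\dd\nu(z)\dd\nu(z')\le Cw^2\zeta .
\]
Since $|z-z'|^{5/3}\le|z^{5/3}-(z')^{5/3}|$, Jensen's inequality in $z'$ proves the
first claim.

The function $N:=\av{|z-\vr|^{5/3}}\le C\av{z^{5/3}}$ lies in $L^\infty L^1$ by
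\eqref{est1}. H\"older's inequality for the probability measure $\nu$, with
exponents $\frac52,\frac52,5$, gives
\[
V\le N^{2/5}\av{|z-\vr|^{10/3}}^{2/5}\le CN^{2/5}\zeta^{2/5}w^{4/5}.
\]
By Fatou's lemma and \eqref{estw}, $\io w^4\le CD_*^3$, where
$D_*:=\liminf_nD_n\in L^1(0,T)$. Using the same exponents in $\Omega$, we find
for a.a.\ $t$
\[
\io V\le C\Big(\io N\Big)^{2/5}\Big(\io\zeta\Big)^{2/5}\Big(\io w^4\Big)^{1/5}
 \le C\Big(\io\zeta\Big)^{2/5}D_*^{3/5}\le C\Big(\io\zeta+D_*\Big).
\]
The last expression is integrable in time.
\end{proof}

\begin{remark}
The last display is where the relation $\alpha=\frac32\beta-1$ is used in full:
the H\"older exponents add up to one both in space and in time.
\end{remark}

\subsection{Strong convergence of the density}

With Proposition \ref{p:var} at hand, we can proceed as in \cite{F01} and
\cite[Sec.~2]{LZ}.

\begin{lemma}\label{l:rho}
The pair $(\vr,\uu)$ satisfies \eqref{w1}, and $\vr_n\to\vr$ a.e.\ in $Q$ along a
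subsequence.
\end{lemma}

\begin{proof}
\textbf{Step 1: renormalization.} For $h(z)=z$, \eqref{w1} follows from
\eqref{c1}. Put $z_k:=\av{\cT_k}$ and $R_k(z):=\cT_k(z)-z\cT_k'(z)$. The function
$R_k$ vanishes on $[0,k]$, satisfies $0\le R_k\le z$, and has a Lipschitz
constant independent of $k$. Passing to the limit in \eqref{w1} with $h=\cT_k$,
we get
\[
\partial_tz_k+\dive(z_k\uu)=F_k,\qquad z_k(0)=\cT_k(\vr_0),
\]
where $F_k$ is the weak limit of $R_k(\vr_n)\dive\uu_n$. By Lemma \ref{A3},
$F_k^2\le\zeta\av{R_k^2}$. As $\av{z^2}=V+\vr^2$ is finite a.e., it follows that
$F_k\to0$ a.e.\ when $k\to\infty$.

Let $h\in\cH$ with $h'=0$ on $[L,\infty)$, and let $k\ge2L$. At a point where
$z_k\le L$ we have $\nu((k,\infty))\le L/k\le\frac12$. There
\[
\tfrac12\av{R_k^2}\le\int_{z'\le k}\int|R_k(z)-R_k(z')|^2\dd\nu(z)\dd\nu(z')
 \le CV .
\]
Hence $|h'(z_k)F_k|\le C_h(\zeta V)^{1/2}\in L^1(Q)$, and $h'(z_k)F_k\to0$ in
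$L^1(Q)$. We apply (T4) to $z_k$ and let $k\to\infty$. Since $z_k\to\vr$ a.e., we
arrive at \eqref{w1}.

\textbf{Step 2: the Young measure is a Dirac mass.} For integers $k\ge2$ set
\[
H_k:=\cT_k-\cT_{1/k}\in\cH,\qquad
\Lambda_k(z):=z\int_0^z\frac{H_k(y)}{y^2}\dd y .
\]
The function $H_k$ vanishes near $0$, and $0\le H_k'\le H_{k+1}'\le1$, with
$H_k'=1$ on $(3/k,k)$. We have $z\Lambda_k'-\Lambda_k=H_k$ and
$\Lambda_k''=H_k'/z$. Moreover $\Lambda_k$ is the sum of a linear function and an
element of $\cH$, so it may be used in \eqref{w1}, both for $\vr_n$ and for $\vr$.
Take test functions depending only on $t$, subtract the two identities and let
$n\to\infty$. For a.a.\ $\tau$ we get
\[
\io\big(\av{\Lambda_k}-\Lambda_k(\vr)\big)(\tau)
 =\int_0^\tau\!\!\io\Big[\big(H_k(\vr)-\av{H_k}\big)\dive\uu-X_{H_k}\Big]
 \le\iq|H_k(\vr)-\av{H_k}|\,|\dive\uu| .
\]
Here $X_{H_k}\ge0$ by \eqref{flux}, because $p$ and $H_k$ are nondecreasing in $z$.
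The function $|H_k(\vr)-\av{H_k}|$ tends to zero a.e.\ and is at most
$V^{1/2}\in L^2(Q)$. So the right-hand side tends to zero as $k\to\infty$.

Since $\Lambda_k$ and $\Lambda_{k+1}-\Lambda_k$ are convex, the integrand on the
left is nonnegative and nondecreasing in $k$. It therefore vanishes a.e.\ for
every $k$. At a point where $\vr>0$, choose $k$ with $3/k<\vr<k$. Then $\Lambda_k$
lies strictly above its tangent at $\vr$ for all $z\ne\vr$, and so
$\nu=\delta_\vr$. Where $\vr=0$ the same is obvious. Thus $\vr_n\to\vr$ in
measure.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:st}]
Lemmas \ref{l:comp} and \ref{l:rho} give the asserted convergences and
\eqref{w1}. By \eqref{est4}, \eqref{est6} and Vitali's theorem, $p_n$, $\vr_ne_n$
and $\vr_ns_n$ converge in $L^1(Q)$ to $p$, $\vr e$ and $\vr s$. By \eqref{c1},
$\Psi_n\to\Psi$ uniformly and $\nabla\Psi_n\to\nabla\Psi$ in $C([0,T];L^3)$. Also
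$\curl\BB_n\weakto\curl\BB$ in $L^{10/9}(Q)$.

\head{The momentum and induction equations.}
By the Fourth estimate and Lemma \ref{A2}, $\bS_n\weakto\bS$ and
$\lambda_n(\vt_n)\curl\BB_n\weakto\lambda(\vt)\curl\BB$. By \eqref{c1} and
\eqref{c4}, $\BB_n\times\uu_n\weakto\BB\times\uu$. Together with \eqref{c2},
\eqref{c4} and \eqref{dataconv}, this gives \eqref{w2} and \eqref{w3}.

\head{The entropy inequality.}
In the same way, $\vr_ns_n\uu_n\weakto\vr s\uu$ and
$\kappa_n(\vt_n)\nabla\log\vt_n\weakto\kappa(\vt)\nabla\log\vt$. Furthermore
$\sigma_n=|Y_n|^2$, where
\[
Y_n:=\Big(\sqrt{\tfrac{\mu_n(\vt_n)}{2\vt_n}}\,\bD\uu_n,\
 \sqrt{\tfrac{\eta_n(\vt_n)}{\vt_n}}\,\dive\uu_n,\
 \sqrt{\tfrac{\lambda_n(\vt_n)}{\vt_n}}\,\curl\BB_n,\
 \sqrt{\kappa_n(\vt_n)}\,\nabla\log\vt_n\Big).
\]
This sequence is bounded in $L^2(Q)$. By Lemma \ref{A2}, its weak limit is the
same expression formed with the limit functions. Hence
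$\iq\sigma\varphi\le\liminf_n\iq\sigma_n\varphi$ for every bounded $\varphi\ge0$.
This proves that $\sigma\in L^1(Q)$ and that \eqref{w4} holds.

\head{The total energy balance.}
The kinetic energy density converges weakly in $L^1(Q)$ by \eqref{c2}, and the
other three densities in \eqref{energy} converge strongly. By \eqref{dataconv}
and \eqref{eos1}, $\mathcal E_{0,n}\to\mathcal E_0$. Therefore
$\mathcal E(t)=\mathcal E_0$ for a.a.\ $t$. The remaining regularity properties in
Definition \ref{def} are inherited from \eqref{est1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Take the coefficients and data of Lemma \ref{l:app}. For each $n$, Theorem
\ref{thm:DF} provides a weak solution. By Theorem \ref{thm:st}, a subsequence
converges to a weak solution for the given coefficients and data.
\end{proof}

\appendix
\section{\bf Auxiliary results on weak limits}

The following facts are standard; the first is a version of
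\cite[Lemma~5.1]{Lions}. We include the short proofs.

\begin{lemma}\label{A1}
Let $g_n\weakto g$ in $L^r(Q)$, $1<r<\infty$, and let
$\partial_tg_n=\dive\mathbf F_n+m_n$ in $\mathcal D'(Q)$, where $\mathbf F_n$ is
bounded in $L^1(Q)$ and $m_n$ is a bounded sequence of measures. Let $b_n\to b$
weakly$^*$ in $L^\infty(Q)$, with $\nabla b_n$ bounded in $L^1(Q)$. Then
$g_nb_n\weakto gb$ in $L^r(Q)$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(Q)$, and let $\xi_\delta$ be an even mollifier in $x$.
Then
\[
\iq g_nb_n\varphi=\iq(g_n*\xi_\delta)\,b_n\varphi
 +\iq g_n\big(b_n\varphi-(b_n\varphi)*\xi_\delta\big).
\]
The bracket is bounded, and is $O(\delta)$ in $L^1(Q)$. So the last integral is
$O(\delta^{1-1/r})$, uniformly in $n$. For fixed small $\delta$, the sequence
$g_n*\xi_\delta$ is bounded in $BV$ near the support of $\varphi$, and hence
converges there strongly in $L^1$. Let $n\to\infty$ and then $\delta\to0$.
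\end{proof}

\begin{lemma}\label{A2}
Let $a_n,f_n:Q\to\R^d$. Suppose that $a_n\to a$ a.e., and that $f_n\weakto f$ and
$a_n\cdot f_n\weakto g$ in $L^1(Q)$. Then $g=a\cdot f$ a.e.
\end{lemma}

\begin{proof}
By Egorov's theorem, $Q$ is exhausted, up to a null set, by sets on which $a$ is
bounded and $a_n\to a$ uniformly. On each of them
$a_n\cdot f_n\weakto a\cdot f$.
\end{proof}

\begin{lemma}\label{A3}
Let $f_n^2\le\zeta_n$, where $\zeta_n$ converges weakly$^*$ to a finite measure on
$\overline Q$ whose absolutely continuous part has density $\zeta$. Suppose that
$g_n^2\weakto\gamma$ and $f_ng_n\weakto\ell$ in $L^1(Q)$. Then
$\ell^2\le\zeta\gamma$ a.e.
\end{lemma}

\begin{proof}
For every rational $b$ we have $2bf_ng_n\le\zeta_n+b^2g_n^2$. Pass to the limit in
the sense of measures and take absolutely continuous parts. This gives
$2b\ell\le\zeta+b^2\gamma$ a.e., simultaneously for all rational $b$. The
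discriminant of this quadratic polynomial is therefore nonpositive.
\end{proof}

\end{document}
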